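# Stable Matching with Set Queries: Finding Is Polynomially Harder than Verifying

Claude

*Autonomous unpublished manuscript*

## Abstract

We study stable matching when one side's preferences are known and the other side's must be queried. A set query asks an agent for her favourite in a given set. Bampis, Dogeas, Erlebach, Megow, Schlöter and Trehan asked whether set queries allow O(1)-competitive algorithms for finding a stable matching, or for verifying optimality for the unknown side. We answer both questions negatively.

Finding any stable matching requires $n^{1+\Omega(1)}$ set queries, even with bounded error, although $O(n)$ queries always suffice as a certificate. For verification, the optimal randomized competitive ratio is $\Theta(\sqrt{\log n})$, improving the previous $O(\log n)$. We also narrow the gap in their $\Theta(n)$ theorem for comparison queries from a factor of 48 to a factor of 2.

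## 1. Introduction

There are two sets $A$ and $B$ of $n$ agents each, with strict, complete preference lists. The lists of $A$ are known. The lists of $B$ are accessed through queries:

- A *set query* $\mathrm{top}(b,S)$ returns $b$'s favourite member of $S\subseteq A$.
- A *comparison query* is the case $|S|=2$.

OPT is the least number of queries whose answers prove some output correct on the given instance. An algorithm is *$\rho$-competitive* if it is always correct and makes at most $\rho\cdot\mathrm{OPT}$ queries, in expectation if it is randomized. For verification problems, as in [1], the algorithm must be correct on all inputs, but its cost is measured only on yes-instances.

### Previous results

Bampis et al. [1] introduced these problems and proved the bounds in the middle column below. I know of no later improvement. The constants in the last row are those given by their proofs.

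| Problem | Ratio in [1] | This paper |
|---|---|---|
| Set queries: find a stable, $A$-optimal or $B$-optimal matching | no nontrivial lower bound; $O(n)$ for $B$-optimal | $\Omega(n^{1/700})$ for all three |
| Set queries: verify $B$-optimality | no nontrivial lower bound; $O(\log n)$ | $\Theta(\sqrt{\log n})$, randomized |
| Comparisons: find the $B$-optimal matching deterministically | between about $n/32$ and $3n/2$ | between $(n-2)/8$ and $n/4+2$ |

The $\Omega(n^2)$ communication bound of Gonczarowski et al. [4] gives no superlinear bound for set queries, since one query can carry $n$ bits about $A$'s lists. The related demand-query results of Nisan [9] and of Mehra, Mukhopadhyay and Shah [8] concern maximum matchings rather than stability.

### New results

**Theorem 1.** Every randomized algorithm that outputs a stable matching with probability at least $2/3$ makes $\Omega(n^{1+1/700})$ set queries in expectation on some instance. This holds even if every list in $B$ is known up to swaps of specified disjoint adjacent pairs. Consequently, finding a stable, an $A$-optimal or a $B$-optimal stable matching has competitive ratio $\Omega(n^{1/700})$.

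The exponent is not optimized. The point is that not even a ratio of $n^{o(1)}$ is achievable.

**Theorem 2.** The optimal randomized competitive ratio for verifying with set queries that a given matching is stable and $B$-optimal is $\Theta(\sqrt{\log n})$.

**Theorem 3.** For $n\ge2$, the optimal deterministic competitive ratio for finding the $B$-optimal stable matching with comparison queries lies between $(n-2)/8$ and $n/4+2$.

## 2. Preliminaries

Logarithms are base 2. Given a perfect matching $M$, regard each pair $(a,b)\notin M$ as an *entry* in row $a$ and column $b$. It is a *one* if $b$ prefers $a$ to $M(b)$, and a *zero* otherwise. Row $a$ is ordered by $a$'s preferences. The *rotation graph* has an arc $a\to M(b)$ when $(a,b)$ is the first one in row $a$.

We use four facts.

**(F1)** A stable matching is $B$-optimal if and only if its rotation graph is acyclic. Moving every $a$ on a cycle to its first one gives another stable matching. The same holds with $A$ and $B$ exchanged. See [6, §2.5].

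**(F2)** With incomplete lists, all stable matchings match the same agents [3].

**(F3)** If $M,M'$ are perfect stable matchings and $(a,b)\in M$, then $a$ and $b$ do not both strictly prefer $M'$.

This is standard, also for incomplete lists. Let $A^+$ be the agents of $A$ who prefer $M$, and $B^-$ the agents of $B$ who prefer $M'$. Stability gives $M(A^+)\subseteq B^-$ and $M'(B^-)\subseteq A^+$. Hence $M(A^+)=B^-$.

**(F4)** With set queries, $\mathrm{OPT}=O(n)$ for each problem in Theorems 1 and 2. For verifying $B$-optimality, $\mathrm{OPT}\ge n-1$.

The statements about $B$-optimality are proved in [1, §5.2]. For the others, let $M$ be $A$-optimal and let $Z_b$ be the set of agents who prefer $b$ to their partner. The queries $\mathrm{top}(b,Z_b\cup\{M(b)\})$ and $\mathrm{top}(b,Z_b)$, for all $b$ with $Z_b\ne\emptyset$, prove stability. They also determine the rotation graph with the sides exchanged.

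## 3. A polynomial lower bound for finding a stable matching

We first build a reachability problem of constant size whose query cost slightly exceeds its certificate size. Composition amplifies this gap to a polynomial one. We then encode the result in preference lists.

### 3.1 Ladder graphs

A *$(k,m)$-ladder graph* $G$ is a digraph with terminals $s,t$, whose arcs are *fixed* or *optional*. It has $k$ disjoint sequences $u_1,\dots,u_m$ of nonterminal vertices, called *ladders*, such that:

- each ladder vertex $u_j$ has one optional arc $(u_j,v_j)$, and there are no other optional arcs;
- for $j<m$, both $(u_{j+1},u_j)$ and $(u_{j+1},v_j)$ are fixed arcs.

For a set $z$ of optional arcs, $G[z]$ consists of the fixed arcs and $z$. A *probe* asks whether a given optional arc belongs to $z$.

Call $G$ *$\rho$-hard* if there is a distribution on pairs $(z,e)$, where $e\notin z$ is an optional arc, with two properties.

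**(H1)** $G[z]$ has no $s$–$t$ path, while $G[z+e]$ has one and is acyclic.

**(H2)** Every randomized probing algorithm, when run on $z$, satisfies
$$\mathbb E[\text{number of distinct probed arcs not in }z]\ \ge\ \rho\cdot\Pr[e\text{ is probed}].$$

This measure and the next lemma are modelled on the sabotage complexity of Ben-David and Kothari [2].

### 3.2 Composition

Let $G$ be a $(k,m)$-ladder graph and $H$ a $(k',m')$-ladder graph. Define the $(kk',mm')$-ladder graph $G\circ H$ as follows.

Replace each optional arc $f=(u,v)$ of $G$ by a copy $H_f$ of $H$. Add fixed arcs from $u$ to the source of $H_f$ and from the target of $H_f$ to $v$.

Now take a ladder of $G$, with optional arcs $f_1,\dots,f_m$, and a ladder of $H$. Concatenate the copies of the latter in $H_{f_1},\dots,H_{f_m}$ to form one new ladder. At each junction, add the two fixed arcs required by the definition. Both go from $H_{f_{j+1}}$ to $H_{f_j}$.

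**Lemma 4.** If $G$ is $\rho$-hard and $H$ is $\rho'$-hard, then $G\circ H$ is $\rho\rho'$-hard.

*Proof.* Draw $(z,e)$ for $G$, and independently draw $(z_f,e_f)$ for every copy $H_f$. Put
$$z^*=\bigcup_f z_f\ \cup\ \{e_f:f\in z\},\qquad e^*=e_e.$$
Under $z^*$, each copy is acyclic, and $H_f$ has a source–target path exactly when $f\in z$. The same holds for $z^*+e^*$ with $z+e$ in place of $z$.

Consider a path between two vertices of $G$ whose interior is nonempty and lies in the copies. It enters some $H_{f_j}$ from $u_j$ and leaves some $H_{f_i}$ to $v_i$, on the same ladder of $G$, with $i\le j$.

- If $i=j$, it is a source–target path inside $H_{f_j}$, so $f_j$ is present.
- If $i<j$, then $G$ has the fixed path $u_j\to\dots\to u_{i+1}\to v_i$.

Thus reachability between vertices of $G$ is unchanged, and a cycle through such a vertex would give a cycle in $G[z+e]$. Any other cycle would lie in a single copy. This proves (H1).

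For (H2), run an algorithm on $z^*$. Let $X$ be the number of $f\notin z$ for which it probes $e_f$. We can simulate this run given probe access to $z$: sample all $(z_f,e_f)$ ourselves, and probe $f$ exactly when $e_f$ is probed. Hardness of $G$ gives
$$\mathbb E X\ge\rho\Pr[e^*\text{ is probed}].$$

Next fix $f$. Condition on $(z,e)$, with $f\notin z$, and on the data of all other copies. The algorithm is then a probing algorithm run on $z_f$. So its expected number of probes to absent arcs of $H_f$ is at least $\rho'$ times the probability that it probes $e_f$. Averaging and summing over $f$, it probes at least $\rho'\,\mathbb EX$ absent arcs in expectation. ∎

### 3.3 A graph whose hardness exceeds its number of ladders

**Lemma 5.** There is a $2472$-hard $(2436,9)$-ladder graph.

*Proof.* Put $\ell=406$. Besides $s$ and $t$, the vertices are the triples $(i,p,x)$ with *rail* $i\in\{0,1\}$, *position* $0\le p\le3\ell$ and *height* $0\le x\le9$. The fixed arcs are the following, whenever both endpoints exist:

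- *down arcs* $(i,p,x)\to(i,p,x-1)$;
- *flat arcs* $(i,p,x)\to(i,p+1,x)$;
- *cross arcs* $(i,\ell,x)\to(1-i,0,x-3)$ and $(i,3\ell,x)\to(1-i,2\ell,x-3)$;
- terminal arcs $s\to(i,0,0)$ and $(i,3\ell,9)\to t$.

The optional arcs are
$$[i,p,x]:\ (i,p,x)\to(i,p+1,x+1),\qquad p<3\ell,\ x\le8.$$
For each $(i,p)$ with $p<3\ell$, the heights $0,\dots,8$ form a ladder. There are $6\ell=2436$ ladders.

**The distribution.** Choose $\theta\in\{0,1\}$ and $r\in\{0,2,\dots,400\}$ uniformly and independently. There are $P=201$ values of $r$. Put $g_d(p)=\min\{d,\max\{0,p-r\}\}$, and define
$$\varphi(\theta,p)=g_4(p)+g_4(p-2\ell),\qquad \varphi(1-\theta,p)=1+g_6(p-\ell).$$
Along the rails, $\varphi$ is constant except on three short ramps:

| | first third | middle third | last third |
|---|---|---|---|
| rail $\theta$ | $0\nearrow4$ | $4$ | $4\nearrow8$ |
| rail $1-\theta$ | $1$ | $1\nearrow7$ | $7$ |

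For each step with $\varphi(i,p+1)>\varphi(i,p)$, put both $[i,p,\varphi(i,p)]$ and $[i,p,\varphi(i,p)+1]$ into $z$. For every other step, put $[i,p,\varphi(i,p)]$ into a set $E$. Then $|E|=2436-14=2422$. Choose $e$ uniformly from $E$.

**Property (H1).** Define the *excess* of $(i,p,x)$ as $x-\varphi(i,p)$. The cross arcs leaving $(\theta,\ell)$ and $(1-\theta,3\ell)$ preserve excess. The other cross arcs, which we call *backward*, reduce it by 2. Down arcs, flat arcs and arcs of $z$ do not increase it.

Out-neighbours of $s$ have excess at most 0, and in-neighbours of $t$ have excess at least 1. So $G[z]$ has no $s$–$t$ path.

In $G[z]$ one can walk along either rail at constant excess 0 or at constant excess 1. Using the excess-preserving cross arcs, $s$ reaches every vertex of excess 0, and every vertex of excess 1 reaches $t$. The arc $e$ goes from excess 0 to excess 1, so it creates an $s$–$t$ path.

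For acyclicity, order the pairs $(i,p)$ as
$$(\theta,0),\dots,(\theta,\ell),\quad(1-\theta,0),\dots,(1-\theta,3\ell),\quad(\theta,\ell+1),\dots,(\theta,3\ell).$$
Every arc between nonterminals moves strictly forward in this order, except for down arcs and backward arcs. Down arcs stay at the same pair and alone form no cycle. So a simple cycle must use a backward arc. It then loses at least 2 units of excess and regains at most 1, through $e$. This is impossible.

**Property (H2).** We use two observations.

(a) *The $2P$ possible sets $z$ are pairwise disjoint.* The rail and third of an arc $[i,p,x]\in z$ determine $\theta$. The value $p-x$ then restricts $r$ to two consecutive integers, and $r$ is even.

(b) *No arc lies both in a set $E$ with $\theta=0$ and in a set $E$ with $\theta=1$.* In each column of the table, the two rows have different constant heights.

By linearity it suffices to consider a deterministic algorithm that never repeats a probe. Let $q_1,\dots,q_T$ be its probes when every answer is "absent", and put $\tau=\min\{T,P\}$. Summed over all $2P$ inputs, let $S$ count the probes in $E$, and let $W$ count the probes outside $E\cup z$.

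For each $j\le\tau$, observation (b) gives a value of $\theta$ for which $q_j$ is never in $E$. By (a), at least $P-j$ inputs with this $\theta$ contain none of $q_1,\dots,q_j$. On each of them, $q_j$ is probed and contributes to $W$. Hence
$$W\ge\sum_{j=1}^{\tau}(P-j)\ge\tau(P-1)/2=100\tau.$$

Also $S\le2\tau|E|$. This is immediate if $T\ge P$. Otherwise, at most $T$ inputs contain any $q_j$, and each contributes at most $|E|$. The remaining inputs together contribute at most $2PT\le T|E|$.

Therefore $W\ge50S/|E|$. The expected number of probed absent arcs is
$$\frac{S+W}{2P}\ \ge\ (|E|+50)\frac{S}{2P|E|}\ =\ 2472\,\Pr[e\text{ is probed}].\qquad∎$$

Let $G_1$ be this graph, and put $G_h=G_{h-1}\circ G_1$. By Lemma 4, $G_h$ is a $2472^h$-hard $(K,N)$-ladder graph with
$$K=2436^h,\qquad N=9^h.$$
Each composition adds $O(1)$ vertices and arcs per replaced optional arc. So $G_h$ has $O(KN)$ vertices and arcs.

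### 3.4 Encoding a ladder graph in preference lists

We realize the graph as a precedence relation on rotations, in the spirit of Irving and Leather [7]. Each optional arc will be the OR of $N+1$ hidden bits, held by different agents. All optional arcs of one ladder share the same $N+1$ agents.

Let $G$ be a $(K,N)$-ladder graph. Let $y$ consist of bits $y_{f,i}$, for optional arcs $f$ and $0\le i\le N$. Put
$$z(y)=\{f:y_{f,i}=1\text{ for some }i\}.$$

**Tracks.** Add a new vertex $w_f$ for every arc $f$, fixed or optional. Partition all vertices into *tracks*: each ladder is a track, and every other vertex is a track of length 1.

A track $u_1,\dots,u_L$ has its own agents $a_0,\dots,a_L$ and $b_0,\dots,b_L$, indexed modulo $L+1$. For $0\le x\le L$, the pair $(a_{i+x},b_i)$ has *level* $x$. Within the track, agents of $A$ prefer higher levels and agents of $B$ prefer lower levels. For an agent of this track, the *gap of $u_j$* is the place in its list between its partners of levels $j-1$ and $j$.

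**Links.** A *link* $u\to v$ is a pair $(a,b)$, with $a$ in $v$'s track and $b$ in $u$'s track. We insert $b$ into $a$'s list in the gap of $v$, and $a$ into $b$'s list in the gap of $u$. Unless stated otherwise, a link uses the agents with index 0, and the order inside a gap is fixed arbitrarily.

For a fixed arc $f=(u,v)$, create links $u\to w_f$ and $w_f\to v$.

For an optional arc $f=(u_j,v_j)$, create the link $w_f\to v_j$. Let $a$ be the agent $a_0$ of $w_f$'s track. For every $b_i$ in $u_j$'s track, put $b_i$ into the only gap of $a$'s list, in index order. Put $a$ into $b_i$'s list as follows.

- If $y_{f,i}=1$, put it immediately before her level-$j$ partner. This is a link $u_j\to w_f$.
- If $y_{f,i}=0$, put it immediately after that partner. For $j<N$ this is a link $u_{j+1}\to w_f$. For $j=N$ we call the pair *idle*.

All these pairs are distinct, because each uses an agent private to one arc $f$. Call the resulting instance with incomplete lists $J(y)$.

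Let $D$ be the digraph of all links and all track arcs $u_{j+1}\to u_j$. A path $u_{j+1}\to w_f\to v_j$ only duplicates a fixed arc. So $D$ has the same reachability among the original vertices as $G[z(y)]$, and it is acyclic whenever $G[z(y)]$ is.

A *prefix set* $C$ is a vertex set that meets each track in an initial segment $\{u_1,\dots,u_x\}$, possibly empty. It defines a perfect matching $M_C$, which uses level $x$ in that track. Call a vertex set *closed* if no arc of $D$ leaves it. Every closed set is a prefix set.

**Lemma 6.** $M_C$ is stable in $J(y)$ if and only if $C$ is closed. If $D$ is acyclic, $J(y)$ has no other stable matchings.

*Proof.* Pairs within a track and idle pairs never block $M_C$. For a link $u\to v$ with pair $(a,b)$, agent $b$ prefers $a$ to her partner exactly when $u\in C$. Agent $a$ prefers $b$ to his partner exactly when $v\notin C$. This proves the first claim.

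Now let $D$ be acyclic and let $M$ be stable. Since $M_\emptyset$ is stable, $M$ is perfect by (F2).

For a link $u\to v$, let $C$ be the set of vertices reachable from $v$. It is closed and omits $u$, so both agents of the link prefer their partners in $M_C$ to each other. By (F3), their pair is not in $M$. The same argument, with $C$ the set of all vertices, excludes idle pairs. So $M$ matches within tracks.

Let $x$ be the highest level used in a track, say by $b_i$, and suppose $x\ge1$. The pair $(a_{i+x-1},b_i)$ has level $x-1$, is not in $M$, and does not block. Hence $a_{i+x-1}$ is matched at level $x$, that is, to $b_{i-1}$. Repeating this argument shows that the whole track uses level $x$. ∎

We now force $s\in C$ and $t\notin C$. Delete two pairs from $J(y)$:

- the level-0 pair $(a_0,b_0)$ of track $\{s\}$, which is last on $a_0$'s list;
- the level-1 pair $(a_1,b_0)$ of track $\{t\}$, which is last on $b_0$'s list.

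Call the result $J^-(y)$. Complete every list by appending the missing agents in a fixed order, and call this instance $I(y)$.

Call a matching *separating* if it equals $M_C$ for a prefix set $C$ with $s\in C$ and $t\notin C$. This notion does not depend on $y$.

**Lemma 7.** Suppose $G[z(y)]$ is acyclic. If it has an $s$–$t$ path, then no separating matching is stable in $I(y)$. Otherwise, every stable matching of $I(y)$ is separating.

*Proof.* In the first case, some link leaves $C$, and its pair blocks $M_C$.

In the second case, the set of vertices reachable from $s$ in $D$ gives a perfect stable matching of $J^-(y)$. Let $M$ be stable in $I(y)$. Its restriction to the pairs of $J^-(y)$ is stable in $J^-(y)$, and hence perfect by (F2). So $M$ uses no appended pair.

Each deleted pair is last on one agent's list in $J(y)$, so it cannot block $M$ there. By Lemma 6, $M=M_C$ for some $C$. Since $M$ avoids the deleted pairs, $s\in C$ and $t\notin C$. ∎

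### 3.5 Proof of Theorem 1

In $I(y)$, the lists of $A$ do not depend on $y$. Each list in $B$ is a known sequence of cells of size one or two, and one bit of $y$ orders each cell of size two. The answer to $\mathrm{top}(b,S)$ lies in the first cell that meets $S$. Thus **each set query can be answered by reading at most one bit of $y$.**

Take $G=G_h$ and draw $(z,e)$ from its hard distribution. For every optional arc $f$, independently choose a uniform index $i_f\in\{0,\dots,N\}$. Set $y_{f,i}=1$ exactly when $f\in z$ and $i=i_f$. Obtain $y'$ from $y$ by changing the bit $(e,i_e)$ to 1.

By (H1) and Lemma 7, the algorithm's output is separating with probability at least $2/3$ on $I(y)$, and at most $1/3$ on $I(y')$. With the same coins, the two runs agree until the bit $(e,i_e)$ is read. So the run on $I(y)$ reads this bit with probability at least $1/3$.

Let $Q$ be the expected number of queries in this run. Simulate the run with probe access to $z$, by sampling the indices $i_f$ and probing $f$ exactly when the bit $(f,i_f)$ is read. Given $z$, the index $i_f$ of an arc $f\notin z$ is independent of the run. So the expected number of probed absent arcs is at most $Q/(N+1)$. By (H2),
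$$Q\ge\tfrac13(N+1)\,2472^h\ge\tfrac13\,22248^h.$$

The instance has $O(KN)=O(21924^h)$ agents. For general $n$, take the largest $h$ that fits and pad with tracks of length 0, which are single pairs. Since
$$\frac{\log22248}{\log21924}=1.00146\ldots>1+\frac1{700},$$
we obtain $Q=\Omega(n^{1+1/700})$. The bounds on the competitive ratio follow from (F4). ∎

**Remark.** Bampis et al. also propose queries that return the top $\kappa$ members of a set. On these instances such a query reads at most $\kappa$ bits. So the competitive ratio in that model is $\Omega(n^{1/700}/\kappa)$.

## 4. Verification: proof of Theorem 2

By (F4), $\mathrm{OPT}=\Theta(n)$ on every yes-instance. So it suffices to show that the optimal worst-case expected cost on yes-instances is $\Theta(n\sqrt{\log n})$.

### 4.1 Upper bound

Check stability with at most $n$ queries, as in (F4). By (F1), it remains to find the first one in every row.

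To *scan* column $b$ for a set $S$ of rows, repeatedly query $\mathrm{top}(b,S\cup\{M(b)\})$ and remove the answer from $S$, until the answer is $M(b)$. This reports all ones of $S$ in that column. It costs one query plus one per reported entry.

Put $w=2^{\lceil\sqrt{\log n}\rceil}$. Order the columns uniformly at random, and let $R$ be the first $\lceil n/w\rceil$ of them.

**Phase 1: find each row's first one within $R$.** Each row keeps an ordered list of candidates, initially its entries in $R$. A round proceeds as follows.

1. Split each list into $w$ consecutive parts of nearly equal size.
2. For $j=1,\dots,w$ and each $b\in R$, scan $b$ for the rows that have $b$ in part $j$ and have not yet been reported in this round.
3. A reported row keeps only the part in which it was reported. An unreported row has no one in $R$ and drops out of this phase.

The retained part contains the row's first one in $R$. A round costs at most $w|R|+n=O(n)$ queries. After $\lceil\log_w n\rceil$ rounds, every remaining list is a single entry.

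**Phase 2: process the other columns in the random order.** Scan each column for the rows in which it precedes all ones found so far.

A row is reported at the $i$th column only if that column holds its first one among the first $i$ columns. This has probability at most $1/i$. So the expected cost of this phase is at most
$$n+n\sum_{i=|R|+1}^{n}\frac1i\le n+n\ln w.$$

The total is $O(n\log_w n+n\log w)=O(n\sqrt{\log n})$, and the algorithm never errs.

### 4.2 Lower bound

The ones in a hard row will form a random Cantor set of depth $r=\Theta(\sqrt{\log n})$. A verifier must find a one near the left end of many rows. We show that doing so forces it to find $\Omega(r)$ ones per row on average.

Let $n$ be large. Put
$$r=\Big\lfloor\sqrt{(\log n)/4800}\Big\rfloor,\quad \lambda=2400r,\quad m=\Big\lfloor\frac{n-1}{10}\Big\rfloor,\quad Q=\Big\lfloor\frac{nr}{100}\Big\rfloor.$$

**The instances.** Fix $M$. Each $a$ ranks $M(a)$ first, followed by the other columns in an independent uniformly random order. So $M$ is stable. Each $b$ ranks the rows with a one in her column first, then $M(b)$, then the other rows. Both groups are ordered by index.

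A query $\mathrm{top}(b,S)$ can be answered by *inspecting* the entries $(a,b)$, for $a\in S\setminus\{M(b)\}$, in index order until a one is *found*. Thus each query inspects a single column and finds at most one one. Changing uninspected entries does not change the run.

In each row, mark off $2^{r\lambda}\le\sqrt n$ consecutive *blocks* of $g=\lfloor(n-1)/2^{r\lambda}\rfloor$ entries each. Label them by the binary strings of length $r\lambda$, in lexicographic order. For a string $v$ of length $j\lambda$, define a random set $X(v)$ of entries recursively.

- If $j=r$, then $X(v)$ consists of one uniformly random entry of block $v$.
- Otherwise, choose $d\in\{0,\dots,\lambda-1\}$ uniformly. Then choose $\pi\in\{0,1\}^d$ and $\sigma_0,\sigma_1\in\{0,1\}^{\lambda-d-1}$ uniformly and independently. Put $X(v)=X(v\pi0\sigma_0)\cup X(v\pi1\sigma_1)$, using independent recursions.

The first $m$ rows are *active*. Their ones are independent copies of $X(\text{empty string})$. The other rows have no ones.

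In an active row, let $L_j$ be the set of the first $2^{r-j}$ ones, and put $R_j=L_{j-1}\setminus L_j$. These are the left and right parts of the $j$th split along the leftmost branch of the recursion.

The first ones of the active rows lie in independent uniformly random columns. So the expected number of cycles in the rotation graph is at most $\sum_{j\ge2}10^{-j}/j<0.01$.

Suppose an always-correct algorithm has expected cost at most $Q/20$ on every yes-instance. By Markov's inequality, we can fix its coins so that it accepts within $Q$ queries with probability at least $0.94$. From now on, stop it after $Q$ queries.

**Step 1: early ones must be found.** Form a digraph $\Gamma$ with an arc $a\to M(b)$ for each of the first 512 ones $(a,b)$ of each active row. The probability that there are disjoint sets $W_1,W_2$ of $\lfloor m/4\rfloor$ active rows with no arc from $W_1$ to $W_2$ is at most
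$$4^m\Big(1-\frac{\lfloor m/4\rfloor}{n-1}\Big)^{512\lfloor m/4\rfloor}=o(1).$$
If there are no such sets, then every set of at least $m/2$ active rows spans a cycle of $\Gamma$. Otherwise the two ends of a topological order would provide $W_1$ and $W_2$.

Suppose the algorithm accepts, and $\Gamma$ has a simple cycle of rows in which none of the first 512 ones was found. In each of these rows, change to zero all ones before the one used by the cycle. The run is unchanged, but the rotation graph now has a cycle. This contradicts correctness.

Hence, in a uniformly random active row, the algorithm finds one of the first 512 ones with probability at least $0.47-o(1)$.

**Step 2: short periods inspect little of each block.** Put $\delta=4^{-r}$. Divide the queries into *epochs* of $\lfloor\delta(n-1)\rfloor$ consecutive queries. There are fewer than $8^r$ epochs.

A set of columns *overloads* a row if it contains more than $2\delta g$ entries of some block of that row. A row becomes *spoiled* as soon as the columns queried within one epoch overload it.

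By the Chernoff bound for sampling without replacement, a fixed set of at most $\delta(n-1)$ columns overloads a given row with probability at most $ne^{-\delta g/3}$. These events are independent across rows, and $\delta g\ge n^{1/2-o(1)}$. So the probability that some such set overloads at least $n^{2/3}$ rows is at most
$$4^n\big(ne^{-\delta g/3}\big)^{n^{2/3}}=o(1).$$
With probability $1-o(1)$, therefore, at most $8^rn^{2/3}=o(m)$ rows are spoiled.

Combining this with Step 1, for every $1\le j\le r-8$ and a uniformly random active row,
$$\Pr[\text{the row is never spoiled and a member of }L_{j-1}\text{ is found}]\ge0.46.\tag{1}$$

**Step 3: the right part is often found first.** Fix such a $j$ and an active row $a$. Condition on all lists of $A$, on the other rows, on $R_1,\dots,R_{j-1}$, and on the string $v$ from which $L_{j-1}$ is generated. Then $L_{j-1}$ is still distributed as $X(v)$.

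Define a *reference run* by changing all of $L_{j-1}$ to zeros, and stopping before any query that would spoil $a$. This run is determined by the conditioning. For a set $Y$ of entries of row $a$, let $\tau(Y)$ be the first epoch in which the reference run inspects a member of $Y$, or $\infty$ if there is none. Put
$$\alpha=\tau(L_j),\qquad\beta=\tau(R_j).$$

While the reference run lasts, the real run agrees with it up to the first inspection of a member of $L_{j-1}$. Consequently:

- the event in (1) implies $\min\{\alpha,\beta\}<\infty$;
- if $\beta<\alpha$, the real run finds a member of $R_j$.

Ties are rare. Condition further on $L_j$ and on the blocks containing the members of $R_j$. Each member is uniform in its block, and an epoch of the reference run inspects at most $2\delta g$ entries of that block. So
$$\Pr[\alpha=\beta<\infty]\le2^r\cdot2\delta=o(1).\tag{2}$$

Next we show that $\alpha$ and $\beta$ are nearly exchangeable. Let $c\in\{0,1\}^\lambda$ be uniform and put $T=\tau(X(vc))$. Given $(d,\pi)$, the variables $\alpha$ and $\beta$ are independent. Their laws $P_0$ and $P_1$ are those of $T$ given that $c$ begins with $\pi0$ and $\pi1$, respectively. Let $\Delta$ be the total variation distance between $P_0$ and $P_1$.

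Both laws are at distance $\Delta/2$ from their average. Pinsker's inequality therefore gives
$$I(T;c_{d+1}\mid c_1\cdots c_d=\pi)\ge\Delta^2/2.$$
Since $T$ takes at most $8^r$ values, the chain rule yields
$$\lambda\,\mathbb E[\Delta^2]/2\le I(T;c)\le3r.$$
Hence $\mathbb E\Delta\le\sqrt{6r/\lambda}=1/20$. The laws $P_0\times P_1$ and $P_1\times P_0$ are at distance at most $2\Delta$, so
$$\Pr[\alpha<\beta]\le\Pr[\beta<\alpha]+0.1.\tag{3}$$

Average (2) and (3) over the conditioning and over the row. With (1), this gives
$$0.46\le2\Pr[\beta<\alpha]+0.1+o(1).$$
So in a random active row, a member of $R_j$ is found with probability at least $0.17$.

The sets $R_j$ are disjoint. The expected number of ones found is therefore at least $0.17\,m(r-8)>Q$. This is impossible with $Q$ queries. ∎

## 5. Comparison queries: proof of Theorem 3

### 5.1 The structure of a certificate

Let $M$ be the $B$-optimal matching, and fix an optimal query set. Call an entry *certified* if its value follows from the answers. A certified entry $(a,b)$ requires $a$ to be connected to $M(b)$ in the graph of comparisons asked of $b$. So there are at most OPT certified entries. By stability, every entry that $a$ ranks above $M(a)$ is a certified zero.

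Call an entry *possible* if it is not a certified zero and no certified one precedes it in its row. Let $\Gamma$ have an arc $a\to M(b)$ for every possible entry $(a,b)$.

**Lemma 8.** $\Gamma$ is acyclic. Consequently, there are at most $\binom n2$ possible entries, and $\mathrm{OPT}\ge2n-3$.

*Proof.* Suppose not, and take a shortest cycle. For each of its entries $(a,b)$, let the ones in column $b$ be the certified ones, $a$, and the agents that $b$ is known to prefer to $a$. This set is upward closed in $b$'s known partial order and excludes $M(b)$, so it is consistent with the answers. In all other columns, keep only the certified ones.

In a row on the cycle, a one before the cycle entry would be possible and uncertified. It would therefore lie in a column of the cycle and give a shorter cycle. So the cycle is a cycle of the rotation graph for preferences consistent with the answers. This contradicts (F1).

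Being acyclic, $\Gamma$ has a sink, whose row consists of $n-1$ certified zeros. Two rows with no certified entries would form a 2-cycle. Hence $\mathrm{OPT}\ge(n-1)+(n-2)$. ∎

### 5.2 Upper bound

Run $A$-proposing deferred acceptance. Then eliminate rotations using a stack, as in Gusfield's algorithm [5].

Each $a$ has a pointer, initially just after its partner. Initially no agent is *settled*. Whenever the stack is empty, push an unsettled agent, or stop if there is none. If the pointer of the top agent $a$ has left its list, settle all agents on the stack and empty it. Otherwise, let it point to $b$, and compare $a$ with $b$'s current partner $a'$.

- If $b$ prefers $a'$, advance the pointer.
- Otherwise, if $a'$ is settled, settle all agents on the stack and empty it.
- Otherwise, if $a'$ is not on the stack, push it.
- Otherwise, the stack segment from $a'$ to $a$ is a cycle of the rotation graph. Apply it, pop its agents, and advance their pointers.

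Partners in $B$ only improve, so a passed entry never becomes a one. Applying a cycle leaves the arcs between the remaining stack agents valid, and it does not change the partners of settled agents. Each settled agent has either no arc, or an arc to the next agent of its stack, or an arc to an agent settled earlier. So the final rotation graph is acyclic, and the output is $M$.

Charge each comparison to the proposal or pointer pair $(a,b)$ that caused it. No pair is charged twice, except that the new top agent repeats one comparison after a rotation. Every proposed or charged pair is in $M$, or is not preceded by a one in its final row. In the latter case it is possible or a certified zero. Finally, the first proposal to each of the $n$ agents of $B$ needs no comparison.

Let $Z\le\mathrm{OPT}$ be the number of certified zeros. Each rotation moves at least two agents of $A$ down their lists, so there are at most $Z/2$ rotations. The number of comparisons is therefore at most
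$$\binom n2+Z+\frac Z2\le\binom n2+\frac32\,\mathrm{OPT}.$$
By Lemma 8, the ratio is at most $\frac{n(n-1)}{4n-6}+\frac32\le\frac n4+2$.

### 5.3 Lower bound

Let $a_i$ rank $b_i$ first and the other agents of $B$ by index. Let $M(a_i)=b_i$. Call $(a_i,b_j)$ *early* if $j<i$.

All entries start *open*. Whenever a row has exactly one early entry that has not been declared zero, the adversary declares that entry a one. Each $b$ will rank her ones first, by index, then $M(b)$, then her zeros, with later-declared zeros preferred.

If a comparison involves an open entry and no zero, the adversary declares one open entry involved to be zero, and that entry loses. In every other case, the ranking rule determines the answer. So each query creates at most one zero. At any time, the open entries can be filled in arbitrarily without contradicting an answer.

When the algorithm stops, the adversary can continue declaring zeros under the same rule. Then row 1 has no one, and every other row has exactly one, which is early. In this instance $M$ is $B$-optimal. Certifying row 1 and these $n-1$ ones shows $\mathrm{OPT}\le2n-2$. The algorithm must therefore have output $M$.

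Let $U$ be the set of rows without a declared one when the algorithm stops, and put $u=|U|$. For distinct $a_i,a_j\in U$, at least one of $(a_i,b_j)$ and $(a_j,b_i)$ has been declared zero. Otherwise, making these two entries ones and all other open entries zeros would create a cycle in the rotation graph. Each row $a_i\notin U$ has $i\ge2$ and at least $i-2$ declared zeros. So the number of queries is at least
$$\binom u2+\binom{n-u}2\ge\frac{n(n-2)}4.$$
Dividing by $2n-2$ gives a ratio of at least $(n-2)/8$. ∎

## 6. What remains open

For finding the $B$-optimal matching with set queries, the optimal ratio is now known to be polynomial, but its exponent lies somewhere between $1/700$ and $1$. For deterministic verification, the ratio lies between $\Omega(\sqrt{\log n})$ and the $O(\log n)$ of [1]. For comparison queries, a factor of 2 remains.
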